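# Kinks of arbitrary fractional charge in strongly ac driven sine-Gordon systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fast, spatially uniform ac drive of zero mean can give the sine-Gordon equation kinks with any prescribed positive charges $q_1,\dots,q_n$ of sum $2\pi$. In particular, $2\pi/n$-kinks exist for every $n$. The drive has finitely many harmonics. It creates an effective potential of prescribed shape and of depth $\sim\omega^{-2(n-1)}$, where $\omega$ is the drive frequency, and this is the largest order possible for $n$ wells. Without damping, kinks of any speed $|c|<1$ persist, with exponentially small error, for times of order $\omega^{n+1}$. With damping $\alpha\gg\omega^{-1}$ they are exact, asymptotically stable solutions, and we find their velocity. The case $n=2$ includes the $\pi$-kinks previously obtained by formal averaging.

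---

Kinks of the sine-Gordon equation (SGE) describe fluxons in long Josephson junctions and many other one-dimensional defects [1]. A weak perturbation moves a kink but preserves its charge, the jump $2\pi$ of the phase [2]. A strong and rapid perturbation can change the charge, because it reshapes the potential felt by the slow part of the field.

A fast direct drive multiplies this potential by a Bessel function [3]. A fast parametric drive generates a second harmonic, and with it $\pi$-kinks [3–5]. Zharnitsky, Mitkov and Grønbech-Jensen [6] found $\pi$-kinks for the direct drive too, at amplitudes where the Bessel function vanishes, and computed the velocity selected by damping and bias. These results rest on truncated expansions and simulations, and involve at most two wells per period. In [6] averaging is expected to hold for times of order $\omega$, and the simulated kinks eventually broke up, both with and without damping.

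Higher orders of averaging have since been computed for driven particles [7]. Arbitrary effective Hamiltonians can be designed if the spatial form of the drive is free [8], and higher Josephson harmonics can be built into static circuits [9]. For one pendulum, suitable forcings are known to produce arbitrarily many periodic solutions [10,11]. Kinks require more: control of the whole effective potential, and of the parametric resonances of the field.

In this paper we study

$$\phi_{tt}-\phi_{xx}+\sin\phi=f(\omega t)-\alpha\phi_t+\eta, \tag{1}$$

where $f$ is $2\pi$-periodic with zero mean, $\alpha\ge0$ is the damping and $\eta$ is a dc bias. We show that the waveform $f$ alone suffices to prescribe the effective potential (Theorem 1), with optimal depth (Theorem 2). We then construct the fractional kinks in the Hamiltonian case (Theorem 3) and in the dissipative case (Theorem 4). In place of a truncated normal form we use one exact change of variables.

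We begin with the *forced pendulum*, the $x$-independent case of (1). Put $\tau=\omega t$, $\epsilon=\omega^{-2}$ and $\beta=\alpha/\omega$. Let $\langle\cdot\rangle$ be the mean over $\tau\in\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $Q=1-\langle\cdot\rangle$. Every drive can be written as $f=\omega^2(G''+\beta G')$ with periodic $G$. As in [6], the substitution $\phi=\theta+G(\omega t)$ gives

$$\theta_{tt}-\theta_{xx}+\alpha\theta_t+\sin(\theta+G(\omega t))=\eta. \tag{2}$$

It is $G$ that we shall design. Following the classical Lyapunov–Schmidt reduction [11], we seek for each $u$ a periodic function $\Theta(u,\tau)$ of mean $u$ and a number $F(u)$ such that

$$\omega^2(\Theta_{\tau\tau}+\beta\Theta_\tau)+\sin(\Theta+G)=F(u). \tag{3}$$

Define $\mathcal K$ by $\mathcal K1=0$ and $\mathcal Ke^{ij\tau}=e^{ij\tau}/(i\beta j-j^2)$. Its norm from $L^1(d\tau/2\pi)$ to $L^\infty$ is at most $\pi^2/3$. Equation (3) is equivalent to $\Theta=u-\epsilon\mathcal K\sin(\Theta+G)$ and $F=\langle\sin(\Theta+G)\rangle$. For large $\omega$ it therefore has a unique real solution. The *locked states*, that is, the pendulum motions of period $2\pi/\omega$, are exactly the $\Theta(u,\cdot)$ with $F(u)=\eta$.

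Set $z=e^{iG}$, $y=i(\Theta-u)$ and $s_\pm=\frac\epsilon2e^{\pm iu}$. Then

$$y=-\mathcal Kb,\qquad b=s_+ze^{y}-s_-\bar ze^{-y},\qquad i\epsilon F=\langle b\rangle. \tag{4}$$

For independent complex $s_\pm$ with $|s_\pm|\le1/40$, this is a contraction on $\|y\|_\infty\le1$, for every real measurable $G$. Hence $\langle b\rangle=\sum N_{l,m}s_+^ls_-^m$, with $N_{0,0}=0$ and $|N_{l,m}|\le40^{l+m}$. The Fourier coefficients of $F=\sum F_ke^{iku}$ satisfy

$$i\epsilon F_k=\sum_{m\ge0}N_{k+m,m}\Big(\frac\epsilon2\Big)^{k+2m}\ \ (k\ge0),\qquad |F_k|\le40(20\epsilon)^{k-1}\ \ (k\ge1). \tag{5}$$

Also, $\Theta-u$ is analytic and $O(\epsilon)$ on each fixed strip $|\mathrm{Im}\,u|\le\text{const}$. If $\beta$ and the derivatives of $G$ are bounded, (3) gives the same estimate for the $\tau$-derivatives of $\Theta-u$.

**Theorem 1.** *Let $n\ge2$, and let $W\ge0$ be a trigonometric polynomial of degree at most $n$ that has real zeros, with $W''>0$ at each of them. There is $\rho\in(0,1]$ such that, for all large $\omega$ and all $0\le\alpha\le1$, some real trigonometric polynomial $G$ gives*

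$$F=\mu V',\qquad \mu=\rho\,\omega^{-2(n-1)},\qquad V=W+O(\epsilon),\qquad V=V'=0\ \text{ at the zeros of }W. \tag{6}$$

*The estimate holds on each fixed strip in $u$. The degree of $G$ is bounded in terms of $n$, and its coefficients are bounded independently of $\omega$ and $\alpha$.*

*Proof.* We find a step function $G$ that cancels the leading terms of $F_0,\dots,F_n$, show that this cancellation is nondegenerate, and then smooth and perturb $G$. Starting from a discontinuous waveform is an idea taken from Ortega [10].

(i) *Leading terms.* If $\beta=0$, multiplying (3) by $\Theta_u$ and averaging gives
$$F=-\partial_u\big\langle\tfrac12\omega^2\Theta_\tau^2+\cos(\Theta+G)\big\rangle,$$
so $F_0=0$. By (5), the quantities
$$A_0=\frac{F_0}{\epsilon\beta},\qquad A_k=2^ki\,\epsilon^{1-k}F_k\quad(k\ge1)$$
therefore extend smoothly to $\epsilon=0$ and $\beta=0$. They and their derivatives along bounded variations of $G$ are continuous in $G\in L^2$, because (4) depends smoothly on $z\in L^1$. Let $a_k$ be their values at $\epsilon=\beta=0$.

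Write $z=\sum z_je^{ij\tau}$. Since $N_{1,1}=\langle z\mathcal K\bar z-\bar z\mathcal Kz\rangle$, we have

$$a_0=\frac12\sum_{j\ne0}\frac{|z_j|^2}{j^3}=\frac12\langle\bar z z^\sharp\rangle,\qquad z^\sharp=\sum_{j\ne0}j^{-3}z_je^{ij\tau}. \tag{7}$$

For $k\ge1$, the $a_k$ are found from (4) with $\beta=s_-=0$ and $s_+=s$:

$$y''+b=\langle b\rangle=\sum_{k\ge1}a_ks^k,\qquad \langle y\rangle=0,\qquad b=sze^y=\sum_{k\ge1}b_k(\tau)s^k. \tag{8}$$

(ii) *A common zero.* Let $M=2n+1$ and $\zeta=e^{2\pi i/M}$, and suppose that $z(\tau+2\pi/M)=\zeta z(\tau)$. By uniqueness in (8), $\langle b\rangle$ is invariant under $s\mapsto\zeta s$. Hence $a_1=\dots=a_n=0$.

Consider the unimodular functions with this symmetry that are constant on each of $ML$ equal subintervals. They form a connected set, an $L$-dimensional torus. For large $L$ it contains close approximations of $e^{i\tau}$ and $e^{i(1-M)\tau}$, at which $a_0$ has opposite signs. So it contains a step function $z=e^{iG_0}$ with $a_0=a_1=\dots=a_n=0$.

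(iii) *Nondegeneracy.* Differentiate (8) in $s$, and vary it in $G$. With $\psi=1+s\partial_sy$, this gives
$$\psi''+b\psi=s\partial_s\langle b\rangle,\qquad \delta y''+b(\delta y+i\,\delta G)=\delta\langle b\rangle .$$
Multiply the second equation by $\psi$ and the first by $\delta y$, subtract, and average. Since $\langle\psi\rangle=1$, $\langle\delta y\rangle=0$ and $b\psi=s\partial_sb$, we obtain the first of the formulas

$$\delta a_k=ik\langle b_k\,\delta G\rangle\quad(k\ge1),\qquad \delta a_0=\langle\mathrm{Im}(\bar zz^\sharp)\,\delta G\rangle. \tag{9}$$

The second follows from (7).

Suppose that at $G_0$ the map $\delta G\mapsto(\delta a_0,\dots,\delta a_n)$, from real trigonometric polynomials to $\mathbb R\times\mathbb C^n$, is not onto. Then

$$\lambda_0\,\mathrm{Im}(\bar zz^\sharp)+\mathrm{Re}\sum_{k=1}^n\lambda_kb_k=0\quad\text{a.e.} \tag{10}$$

for some $\lambda_0\in\mathbb R$ and $\lambda_k\in\mathbb C$, not all zero. We examine (10) on the intervals where $z$ is constant.

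Since $(z^\sharp)'''=-iz$, the function $\mathrm{Im}(\bar zz^\sharp)$ is there a polynomial in $\tau$ of degree exactly 3. For $k\le n$, the function $b_k$ is a polynomial of degree $2k-2$, and its leading coefficient is a positive multiple of $(-1)^{k-1}z^k$. This follows by induction from $b_1=z$. Indeed, write $y=\sum y_ls^l$. Then $y_l''=-b_l$, so $y_l$ has degree $2l$ and its leading coefficient is a positive multiple of $(-z)^l$. Moreover, $b_k/z$ is a sum, with positive coefficients, of products $y_{l_1}\cdots y_{l_r}$ with $l_1+\dots+l_r=k-1$.

Let $k\ge1$ be the largest index with $\lambda_k\ne0$. The function $z$ takes two values of ratio $\zeta$, and $\zeta^k$ is not real. So $\mathrm{Re}(\lambda_kz^k)\neq0$ on some interval. There the sum in (10) is a nonzero polynomial of even degree, while the first term is zero or cubic. This is impossible. Thus $\lambda_1=\dots=\lambda_n=0$, and then $\lambda_0=0$, a contradiction.

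(iv) *Smoothing and tuning.* Choose trigonometric polynomials $\chi_1,\dots,\chi_{2n+1}$ along which the derivative (9) is invertible. Replace $G_0$ by a high partial sum of its Fourier series, and correct the result by a combination of the $\chi_i$. The implicit function theorem gives a trigonometric polynomial $G_1$, depending only on $n$, at which $a_0=\dots=a_n=0$ and the derivative is still invertible. Now let $G=G_1+\sum p_i\chi_i$.

By (5), the tail
$$T(u)=\epsilon^{-n}\sum_{|k|>n}\frac{F_k}{ik}e^{iku}$$
is bounded on fixed strips, and is smooth in $(p,\beta,\epsilon)$ up to $\epsilon=0$. The polynomial $W$ has at most $n$ zeros per period. By Hermite interpolation there is a real trigonometric polynomial $IT$ of degree at most $n$, depending linearly on $T$, that has the same values and first derivatives as $T$ at these zeros. Consider the system

$$A_0=0,\qquad A_k=-2^kk\,\epsilon^{n-k}\big(\rho W_k-\epsilon(IT)_k\big),\quad1\le k\le n, \tag{11}$$

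where the subscripts on the right denote Fourier coefficients. It holds at $p=0$, $\epsilon=\beta=\rho=0$, and its $p$-derivative there is invertible. So it has a bounded solution $p$ for all small $\epsilon,\beta,\rho$. Fix a small $\rho>0$. Then (11) says that $F=\mu V'$ with $V=W+(\epsilon/\rho)(T-IT)$. ∎

To prescribe charges $q_1,\dots,q_n$, put $u_j=q_1+\dots+q_j$ and take
$$W(u)=\prod_{j=1}^n\big(1-\cos(u-u_j)\big).$$
For equal charges one may take $W=(1-\cos nu)/n^2$. The drive $f$ has amplitude $O(\omega^2)$, as in [6].

The sinusoidal drive of [6] also satisfies (6). For $G=\Gamma\sin\tau$, the symmetry $G(\tau+\pi)=-G(\tau)$ makes $F$ odd. Since $N_{1,0}=\langle z\rangle$, $N_{2,0}=-\langle z\mathcal Kz\rangle$ and $\beta^2\le\epsilon$, formula (5) gives
$$F=J_0(\Gamma)\sin u-\epsilon D\sin2u+O(\epsilon^2),\qquad D=\sum_{j\ge1}(-1)^{j+1}\frac{J_j(\Gamma)^2}{j^2}.$$
At the first zero of $J_0$ one has $D\approx0.227$, the value found in [6]. A shift of $\Gamma$ from this zero by $O(\epsilon^2)$ makes $F(\pi/2)=0$. Then (6) holds with $n=2$, $\rho=2D$ and $W=\frac12\cos^2u$.

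When $W$ has $n$ zeros, Theorem 1 yields at least $2n$ locked states at $\eta=0$. The small factor $\mu$ is then unavoidable.

**Theorem 2.** *Let $\omega$ be large. If, for any continuous drive, any $\alpha\ge0$ and any $\eta$, the pendulum has at least $2n-1$ locked states modulo $2\pi$, then*
$$|F-\eta|+|F'|\le C_n\,\omega^{-2(n-1)},$$
*where $C_n$ depends only on $n$. Moreover, if the linearization of (2) at a locked state has a solution $e^{-mx}w(\omega t)$, with $m$ real and $w\ne0$ real and $2\pi$-periodic, then $m^2\le2C_n\omega^{-2(n-1)}$.*

*Proof.* By (5), the harmonics $|k|\ge n$ of $F$ contribute $O(\epsilon^{n-1})$ on the strip $|\mathrm{Im}\,u|\le1$, uniformly in $G$ and $\alpha$. Suppose that, along some sequence of parameters, the supremum of $|F-\eta|$ on this strip is not $O(\epsilon^{n-1})$. Divide $F-\eta$ by this supremum. A subsequence converges uniformly to a nonzero trigonometric polynomial of degree at most $n-1$. By Hurwitz's theorem it has at least $2n-1$ zeros per period, counted with multiplicity, which is impossible. Cauchy's estimate then bounds $F'$.

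For the last claim write $w=\Theta_ur$. Differentiating (3) in $u$ gives
$$\omega^2\big(\Theta_ur''+(2\Theta_{u\tau}+\beta\Theta_u)r'\big)+F'r=m^2\Theta_ur.$$
After a change of sign, $r$ has a positive maximum. There $m^2\le F'/\Theta_u$, and $\Theta_u\ge1/2$. ∎

We pass to the *driven SGE*, with any waveform of the two kinds just constructed. Since $\Theta_u=1+O(\epsilon)$, the substitution $\theta=\Theta(u(x,t),\omega t)$ is invertible. By (3) and (6) it turns (2) into

$$\Theta_u(u_{tt}-u_{xx}+\alpha u_t)+2\omega\Theta_{u\tau}u_t+\Theta_{uu}(u_t^2-u_x^2)+\mu V'(u)-\eta=0. \tag{12}$$

No terms have been dropped. The oscillating force of order one has disappeared, and the largest remaining oscillating coefficient is $2\omega\Theta_{u\tau}=O(\omega^{-1})$.

Let $u_-<u_+$ be consecutive zeros of $W$, and let $U(Z)$ be a solution of $U'=\sqrt{2W(U)}$ that joins them. Put
$$q=u_+-u_-,\qquad E=\int U'^2\,dZ,\qquad L=-\partial_Z^2+W''(U).$$
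The square root extends analytically across $u_\pm$. So $U$ is analytic in a strip around the real axis, and tends to $u_\pm$ exponentially there. Since $LU'=0$, $U'>0$ and $W''(u_\pm)>0$, the operator $L$ is nonnegative, and zero is a simple isolated eigenvalue.

A field that joins the locked states $\Theta(u_\pm,\cdot)$ has a time-averaged phase jump of exactly $q$. This is its charge. We measure disturbances by $\|d\|_{\rm en}=\|d\|_{H^1}+\|d_t\|_{L^2}$. Unless stated otherwise, constants below do not depend on $\omega$, $\alpha$ or $\eta$.

In the **Hamiltonian case** ($\alpha=\eta=0$) every speed below one is allowed.

**Theorem 3.** *Fix $|c|<1$, and let $Z=\sqrt\mu\,(x-ct)$ and $U_c(Z)=U(Z/\sqrt{1-c^2})$. There are $\gamma,\gamma'>0$ such that, for large $\omega$, the following holds. There is a profile $\theta_c=\Theta(u(Z,\tau),\tau)$, with $u$ periodic in $\tau$, $u=U_c+O(\epsilon)$ and $u(\pm\infty,\tau)=u_\pm$. Every solution of (2) with $\|\theta-\theta_c\|_{\rm en}\le e^{-2\gamma\omega^n}$ at $t=0$ satisfies*
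$$\|\theta-\theta_c\|_{\rm en}\le e^{-\gamma\omega^n}\qquad\text{for }|t|\le\gamma'\omega^{n+1}.$$

*Proof.* We solve the profile equation exactly for wavenumbers below the resonances, and bound the rest by analyticity. This is in the spirit of exponential averaging [12].

(i) *The profile.* Let $\kappa=\sqrt\mu/\omega=\sqrt\rho\,\omega^{-n}\le\epsilon$, $\mathcal D=\kappa^{-1}\partial_\tau-c\partial_Z$ and $B=\Theta_u^2$. The left side of (12), multiplied by $\Theta_u/\mu$, is

$$\mathcal E=\mathcal D(B\mathcal Du)-(Bu_Z)_Z-\tfrac12B_u\big((\mathcal Du)^2-u_Z^2\big)+\Theta_uV'(u). \tag{13}$$

Let $H^s_\ell$ be the space of functions analytic in $|\mathrm{Im}\,Z|<\ell$ with bounded $H^s$ norms on horizontal lines. Equivalently, their Fourier transforms carry the extra weight $e^{\ell|K|}$. The space $\mathcal A=H^1(\mathbb T;H^1_\ell)$ is a Banach algebra. Let $\Pi$ be the projection onto wavenumbers $|K|\le1/(4\kappa)$. We seek $u=U_c+v(Z)+\kappa w(Z,\tau)$ with
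$$v\in H^2_\ell,\quad\int vU_c'\,dZ=0,\qquad w\in H^2(\mathbb T;H^1_\ell),\quad w=\Pi Qw.$$

The operator $\kappa\partial_Z\Pi$ is bounded. Hence $u_Z$ and $\mathcal Du=w_\tau-cu_Z$ are bounded in $\mathcal A$ for $(v,w)$ in a fixed small ball. Because $B-1=O(\epsilon)$, we can write
$$\mathcal E=\mathcal D^2u-u_{ZZ}+W'(u)+\kappa^{-1}\partial_\tau R_1+\partial_ZR_2+R_3,$$
with $R_1=(B-1)\mathcal Du$ and $R_2=-(B-1)(c\mathcal Du+u_Z)$. On this ball each $R_i$ is $O(\epsilon)$ in $\mathcal A$, with Lipschitz constant $O(\epsilon)$. For $R_3$ this uses $V'(u_\pm)=W'(u_\pm)=0$.

We impose $\langle\mathcal E\rangle=\lambda U_c'$, with an unknown number $\lambda$, and $\Pi Q\mathcal E=0$. With $L_c=-(1-c^2)\partial_Z^2+W''(U_c)$, these conditions read

$$\begin{aligned}
L_cv-\lambda U_c'&=-\big\langle W'(u)-W'(U_c)-W''(U_c)v+\partial_ZR_2+R_3\big\rangle,\\
\kappa^2(\mathcal D^2-\partial_Z^2)w&=-\Pi Q\big(\partial_\tau R_1+\kappa\partial_ZR_2+\kappa R_3+\kappa W'(u)\big).
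\end{aligned} \tag{14}$$

The right sides are $O(\epsilon+\|v\|^2)$, with Lipschitz constants $O(\epsilon+\|v\|)$, in $H^0_\ell$ and $L^2(\mathbb T;H^1_\ell)$ respectively. It remains to invert the left sides.

The map $(v,\lambda)\mapsto(L_cv-\lambda U_c',\int vU_c')$ is an isomorphism from $H^2\times\mathbb C$ to $L^2\times\mathbb C$. If $\ell$ is small, it remains uniformly invertible when $U_c$ is replaced by $U_c(\cdot+Y)$ with $|\mathrm{Im}\,Y|\le\ell$. Translate the right side by $Y$ as well. The solution is then analytic in $Y$, and equals $v(\cdot+Y)$ for real $Y$. So the inverse is bounded from $H^0_\ell$ to $H^2_\ell$.

For $j\ne0$ and $|\kappa K|\le1/4$, the symbol of the second operator is
$$-(j-c\kappa K)^2+\kappa^2K^2\le-j^2/2.$$
Its inverse therefore gains two $\tau$-derivatives, uniformly in $\kappa$. The contraction principle now gives a real solution $(v,w,\lambda)=O(\epsilon)$ of (14).

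(ii) *The residual.* Integration by parts in (13) turns $\int\langle\mathcal Eu_Z\rangle dZ$ into an integral of $Z$-derivatives. Its value is
$$\int_{u_-}^{u_+}\langle\Theta_u\rangle V'\,du=V(u_+)-V(u_-)=0.$$
On the other hand, $\mathcal E=\lambda U_c'+(1-\Pi)Q\mathcal E$, and the last term is orthogonal to $u_Z$. Thus $\lambda\int U_c'(U_c'+v')\,dZ=0$, and so $\lambda=0$.

It follows that $\mathcal E$ contains only wavenumbers $|K|>1/(4\kappa)$. Its norm in $L^2(\mathbb T;H^0_\ell)$ is $O(\kappa^{-1})$. Hence, with $\gamma=\ell/15$,

$$\|\mathcal E\|_{L^2(\mathbb T\times\mathbb R)}\le C\kappa^{-1}e^{-\ell/(4\kappa)}\le Ce^{-3\gamma\omega^n}. \tag{15}$$

The residual of $\theta_c$ in (2) is $r=\mu\mathcal E/\Theta_u$.

(iii) *The error.* Write $\theta-\theta_c=\psi d$, now with $\psi=\Theta_u(U_c(Z),\tau)$. Then $\psi-1=O(\epsilon)$ and $\psi_t,\psi_x=O(\omega^{-1})$. Differentiating (3) in $u$, and using $\theta_c=\Theta(U_c,\tau)+O(\epsilon)$, gives
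$$\psi_{tt}-\psi_{xx}+\cos(\theta_c+G)\,\psi=O(\epsilon).$$
As long as $\|d\|_\infty\le\epsilon$, we therefore have
$$|d_{tt}-d_{xx}|\le C\big(\omega^{-1}|d_t|+\omega^{-1}|d_x|+\omega^{-2}|d|+|r|\big).$$
So the quantity $P=(\|d_t\|^2+\|d_x\|^2+\omega^{-2}\|d\|^2)^{1/2}$, formed with $L^2$ norms, satisfies $|\dot P|\le C\omega^{-1}P+C\|r\|$.

By (15) and Gronwall's inequality, $P\le Ce^{C|t|/\omega-2\gamma\omega^n}$ for $|t|\le\omega^{n+1}$, as long as the bound on $\|d\|_\infty$ holds. Choose $\gamma'\le1$ with $C\gamma'\le\gamma/2$. Since $\|d\|_\infty+\|\psi d\|_{\rm en}\le C\omega P$, the bound on $\|d\|_\infty$ persists for $|t|\le\gamma'\omega^{n+1}$, and the theorem follows. ∎

During this time a moving kink travels a distance of order $\omega^2$ times its own width. For the $\pi$-kinks of [6] the proved lifetime is of order $\omega^3$, compared with the heuristic estimate $\omega$ given there.

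In the **dissipative case** the kinks are exact solutions and last forever. Put
$$\sigma=\eta/\mu,\qquad\delta=|\sigma|+\frac1{\alpha\omega}.$$
Let $u_\pm^\sigma=u_\pm+O(\sigma)$ be the solutions of $V'(u)=\sigma$ near $u_\pm$.

**Theorem 4.** *There are $\delta_0,\gamma>0$ such that, if $0<\alpha\le1$ and $\delta\le\delta_0$, equation (2) has an exact solution $\theta_*=\Theta(u_*(Z,\tau),\tau)$, where $Z=\sqrt\mu\,(x-ct)$. The function $u_*$ is periodic in $\tau$, equals $U+O(|\sigma|+\epsilon)$, and tends to $u_\pm^\sigma$ as $Z\to\pm\infty$. The velocity is*

$$c=-\frac{\sqrt\mu}{\alpha}\Big[\frac{q\sigma}{E}+O(\epsilon+\delta|\sigma|)\Big]. \tag{16}$$

*Every solution that starts close enough to $\theta_*$ in $\|\cdot\|_{\rm en}$ converges in this norm to a spatial translate of $\theta_*$, at the rate $e^{-\gamma\mu t/\alpha}$. The neighborhood and the prefactor may depend on the parameters.*

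In particular, a pure ac drive ($\eta=0$) supports a stable kink of charge exactly $q$.

*Proof.* Set
$$X=\sqrt\mu\,x,\quad S=\mu t/\alpha,\quad\nu=\mu/\alpha^2,\quad\Omega=\alpha\omega/\mu,\quad\hat c=\alpha c/\sqrt\mu.$$
Then $\tau=\Omega S$ and $Z=X-\hat cS$. Also $\nu,\epsilon\le\delta^2$ and $\Omega\ge1/\delta$. Equation (12) becomes

$$\nu u_{SS}+(1+g_1)u_S-u_{XX}+g_2(\nu u_S^2-u_X^2)+\frac{V'(u)-\sigma}{\Theta_u}=0. \tag{17}$$

Here $g_1=2\omega\Theta_{u\tau}/(\alpha\Theta_u)=O(\delta)$ and $g_2=\Theta_{uu}/\Theta_u=O(\epsilon)$, together with their derivatives in $u$ and $\tau$.

(i) *Existence.* Let $\bar U$ be the affine function of $U$ with limits $u_\pm^\sigma$, so that $\bar U-U=O(\sigma)$. We seek $u=\bar U(Z)+v(Z,\tau)$ with $\int\langle v\rangle U'dZ=0$. We work in the algebra $\mathcal H=H^4(\mathbb R\times\mathbb T)$, with the norm
$$|||v|||=\|v\|_{\mathcal H}+\|v_Z\|_{\mathcal H}+\Omega\|v_\tau\|_{\mathcal H}.$$
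Now let $\mathcal D=\Omega\partial_\tau-\hat c\,\partial_Z$, where $|\hat c|\le c_0$ and $c_0$ is a small constant. We first solve (17) with $\lambda U'$ added on the right:

$$(\nu\mathcal D^2+\mathcal D+L)v-\lambda U'=-r-\mathcal N(v). \tag{18}$$

Here $r$ is the residual of $\bar U$ in (17). It decays exponentially, because $V'(u_\pm^\sigma)=\sigma$. It satisfies $\|r\|_{\mathcal H}\le Cm$, where $m=|\sigma|+\epsilon+|\hat c|$. The remainder $\mathcal N$ involves only $v$, $v_Z$ and $\mathcal Dv$. It vanishes at $v=0$, and near $v=0$ it obeys
$$\|\mathcal N(v_1)-\mathcal N(v_2)\|_{\mathcal H}\le C\big(\delta+|||v_1|||+|||v_2|||\big)\,|||v_1-v_2|||.$$

The left side of (18) has a uniformly bounded inverse from $\mathcal H$ to the norm $|||v|||+|\lambda|$. On functions independent of $\tau$, it is a small perturbation of the isomorphism $(v,\lambda)\mapsto Lv-\lambda U'$, with $v\in H^6$ orthogonal to $U'$.

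On the harmonics $j\ne0$, the symbol of $\nu\mathcal D^2+\mathcal D-\partial_Z^2$ is $K^2-\nu s^2+is$, where $s=\Omega j-\hat cK$. We have $|K|+|s|\ge\frac12(|K|+\Omega|j|)$. The modulus of the symbol is at least $\frac34K^2$ if $|K|\ge2|s|$, and at least $|s|$ otherwise. In both cases it is at least $C^{-1}(|K|+\Omega|j|)$. Since $\Omega$ is large, the bounded term $W''(U)$ is absorbed by a Neumann series.

The contraction principle gives a solution of (18) with $|||v|||+|\lambda|\le Cm$. By dominated convergence the inverse is strongly continuous in $\hat c$, so $\lambda$ is continuous in $\hat c$.

Pointwise, we have
$$r=-\hat cU'+L(\bar U-U)-\sigma+O\big(\epsilon+(\delta+|\hat c|)m\big).$$
Average (18) over $\tau$ and integrate it against $U'$. Since $LU'=0$ and $\int U'dZ=q$, this gives

$$\lambda E=-\hat cE-q\sigma+O\big(\epsilon+(\delta+|\hat c|)m\big). \tag{19}$$

If $c_0$ and then $\delta_0$ are small, $\lambda$ has opposite signs at $\hat c=\pm c_0$. So it vanishes in between. At such a zero, (19) gives first $\hat c=O(|\sigma|+\epsilon)$ and then (16).

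(ii) *Linear stability.* Regard $u_*$ as a function of $(X,S)$, and let $L$ act in $X$. On an interval $0\le S\le S_0$, the linearization of (17) at $u_*$ has the form

$$\nu d_{SS}+d_S+Ld=R,\qquad|R|\le C(1+S_0)\,\delta\,(|d|+|d_X|+|d_S|). \tag{20}$$

Put $\|d\|_\nu^2=\|d\|_{H^1}^2+\nu\|d_S\|^2$. For any $R$, the $S$-derivative of $\nu\|d_S\|^2+(Ld,d)+\|d\|^2$ is at most $2\|R\|^2+2\|d\|^2-\|d_S\|^2$. Hence, uniformly in $\nu\le1$,

$$\sup_{[0,S_0]}\|d\|_\nu^2+\int_0^{S_0}\|d_S\|^2dS\le C(S_0)\Big(\|d(0)\|_\nu^2+\int_0^{S_0}\|R\|^2dS\Big). \tag{21}$$

For small $\delta$, (20) and (21) imply $\int\|R\|^2dS\le C(S_0)\delta^2\|d(0)\|_\nu^2$. Let $d^0$ solve the equation with $R=0$ and the same data. Applying (21) to $d-d^0$ gives
$$\|d-d^0\|_\nu\le C(S_0)\,\delta\,\|d(0)\|_\nu.$$

The component of $d^0$ along $U'$ obeys $\nu y''+y'=0$. It tends to a limit $k$, with $|k|\le C\|d(0)\|_\nu$, at the rate $e^{-S/\nu}$. For the orthogonal component $d^\perp$ we use the usual modified energy of the damped wave equation,
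$$\nu\|d^\perp_S\|^2+(Ld^\perp,d^\perp)+\nu(d^\perp,d^\perp_S)+\tfrac12\|d^\perp\|^2.$$
It is uniformly equivalent to $\|d^\perp\|_\nu^2$, and its derivative is $-(2-\nu)\|d^\perp_S\|^2-(Ld^\perp,d^\perp)$. Thus $\|d^0-kU'\|_\nu\le Ce^{-\gamma_1S}\|d(0)\|_\nu$, with $\gamma_1>0$ independent of $\nu$.

Finally, $\|\partial_Xu_*-U'\|_\nu\le C(S_0)\delta$ on $[0,S_0]$. Combining these estimates,

$$\|d(S_0)-k\,\partial_Xu_*(S_0)\|_\nu\le\big(Ce^{-\gamma_1S_0}+C(S_0)\delta\big)\|d(0)\|_\nu\le\tfrac14\|d(0)\|_\nu. \tag{22}$$

For the last inequality we take $S_0\in[S_1,S_1+1]$, with $S_1$ a large constant, and then take $\delta_0$ small. Since $\Omega$ is large, $S_0$ can be chosen as a multiple of the period $2\pi/\Omega$.

(iii) *Nonlinear stability.* The solution map of (2) is smooth on $H^1\times L^2$ perturbations of $\theta_*$. The change from $\theta$ to $u$ is a smooth diffeomorphism of such perturbations. Also, the translates of $u_*$ form a $C^2$ curve in this space, by the regularity found in (i).

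Suppose that at $S=lS_0$ a solution differs from $u_*(\cdot+\xi_l)$ by a small $d_l$. By periodicity and translation invariance, (22) applies on the next interval. At $S=(l+1)S_0$ the solution therefore differs from $u_*(\cdot+\xi_{l+1})$ by $d_{l+1}$, where
$$|\xi_{l+1}-\xi_l|\le C\|d_l\|_\nu,\qquad\|d_{l+1}\|_\nu\le\tfrac14\|d_l\|_\nu+C'\|d_l\|_\nu^2\le\tfrac12\|d_l\|_\nu.$$
Here $C'$ may depend on the parameters. Thus $d_l\to0$ and $\xi_l$ converges, both geometrically. Lipschitz dependence on the data covers the intermediate times. The theorem follows with $\gamma=\ln2/(S_1+1)$. ∎

For equal charges, $U=(4/n)\arctan e^Z$ and $E=8/n^2$. The leading term of (16) is then
$$c=-\frac{n\pi\eta}{4\alpha\sqrt\mu}.$$
For $n=2$ and $\mu=2D\omega^{-2}$ this is $-\pi\eta\omega/(\alpha\sqrt{8D})$, the low-velocity limit of the formula derived in [6].

We have shown that the $\pi$-kink of the directly driven SGE is the first member of an infinite family. The waveform of a single uniform current can select any number of wells, their positions, and hence the charges of the kinks between them. The price is a kink width of order $\omega^{n-1}$, and by Theorem 2 no waveform with $n$ wells gives shorter exponential tails. The results are asymptotic in $\omega$. The waveforms come from the implicit function theorem, and we have not estimated their number of harmonics or the frequency required. Theorem 3 gives only a lower bound on the lifetime. The range in which $\alpha>0$ but $\alpha\omega$ is not large is not treated here; it includes the damped simulation of [6], where $\alpha\omega=0.18$.

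---

[1] Yu. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[2] D. W. McLaughlin and A. C. Scott, Phys. Rev. A **18**, 1652 (1978).

[3] Yu. S. Kivshar, N. Grønbech-Jensen, and R. D. Parmentier, *Kinks in the presence of rapidly varying perturbations*, arXiv:patt-sol/9403004.

[4] V. Zharnitsky, I. Mitkov, and M. Levi, Phys. Rev. B **57**, 5033 (1998).

[5] V. Burd, *Kinks in the parametrically excited sine-Gordon equation and method of averaging*, arXiv:1603.07703.

[6] V. Zharnitsky, I. Mitkov, and N. Grønbech-Jensen, *π-kinks in strongly ac driven sine-Gordon systems*, arXiv:patt-sol/9809011.

[7] A. Besharat and A. A. Penin, *Nonlinear dynamics of rapidly driven systems*, arXiv:2605.28996.

[8] L. Guo and V. Peano, *Engineering arbitrary Hamiltonians in phase space*, arXiv:2302.04257; Y. Xu and L. Guo, arXiv:2410.10467.

[9] L. Chirolli, V. Brosco, U. Vool, G. Catelani, and L. Amico, *Fraxonium: fractional fluxon states for qudit encoding*, arXiv:2605.14586.

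[10] R. Ortega, *Counting periodic solutions of the forced pendulum equation*, Nonlinear Anal. **42**, 1055 (2000).

[11] J. Mawhin, *Global results for the forced pendulum equation*, in *Handbook of Differential Equations: Ordinary Differential Equations*, Vol. 1 (Elsevier, Amsterdam, 2004), and references therein, including the multiplicity results of G. Katriel and A. J. Ureña.

[12] K. Matthies and A. Scheel, *Exponential averaging for Hamiltonian evolution equations*, Trans. Amer. Math. Soc. **355**, 747 (2003).
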